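\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Quadratic twists of rank three]{Quadratic twists of rank three: a problem of Rubin and Silverberg}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11G30, 11N32, 14H40}

\begin{document}

\begin{abstract}
We construct a hyperelliptic curve $w^2 = g(t)$ of genus $3$ over $\Q$ whose Jacobian is isogenous over $\Q$ to the cube of an elliptic curve $E$. This solves the rank three case of a problem of Rubin and Silverberg, in the smallest possible genus. It follows that $\gg X^{1/4}$ squarefree integers $d$ with $|d| \leq X$ give a quadratic twist of $E$ of rank at least $3$.
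\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout this article, $E$ denotes the elliptic curve over $\Q$ with equation
\begin{equation*}
y^2 = f(x), \qquad f(x) = x(x+1)(x+16).
\end{equation*}
Given a nonzero element $d$ of a field containing $\Q$, we write $E_d$ for the quadratic twist
\begin{equation*}
d y^2 = f(x),
\end{equation*}
and we use the same notation for the twists of any other elliptic curve $A$ over $\Q$. For $r \geq 1$, we set
\begin{equation*}
N_r(A;X) = \# \{ d \in \Z \text{ squarefree}, \ |d| \leq X, \ \rank A_d(\Q) \geq r \}.
\end{equation*}
We write $\omega(A)$ for the root number of $A$. The Parity Conjecture predicts that $\omega(A) = (-1)^{\rank A(\Q)}$.

Since the works of Gouv\^{e}a and Mazur \cite{GM} and of Stewart and Top \cite{ST}, lower bounds for $N_r(A;X)$ with $r \geq 2$ have been obtained by specializing twists over $\Q(t)$. Let $\varphi \in \Q[t]$ be squarefree and nonconstant, and let $C_\varphi$ be the smooth projective curve with affine equation $w^2 = \varphi(t)$. We have (see \cite[Section 4]{ST} or \cite[Remark 2.12]{RS})
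\begin{equation}
\label{rank and genus}
\rank A_\varphi(\Q(t)) = \rank \Hom_{\Q}(\Jac C_\varphi, A) \leq \gamma,
\end{equation}
where $\gamma$ is the genus of $C_\varphi$. If this rank is $r$, then
\begin{equation}
\label{specialization bound}
N_r(A;X) \gg \frac{X^{1/(\gamma+1)}}{(\log X)^2},
\end{equation}
and the logarithm can be removed when the irreducible factors of $\varphi$ have degree at most $6$ (see \cite[Theorem 5.1]{RS}). For a given rank, one therefore wants the genus to be as small as possible.

For $r = 2$ and any $A$ with $j$-invariant different from $0$ and $1728$, Mestre \cite{M92} obtained $\gamma = 6$ and Xarles \cite{X} obtained $\gamma = 5$. The optimal value $\gamma = 2$ is attained by several infinite families of elliptic curves (see \cite{HLP} and \cite[Section 3]{RS}).

For $r = 3$, examples are due to Stewart and Top \cite{ST}, Mestre \cite{M98}, and Rubin and Silverberg \cite{RS}. Those of Rubin and Silverberg have $\gamma = 5$. They give
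\begin{equation}
\label{previous}
N_3(A;X) \gg X^{1/6}
\end{equation}
for certain families of curves $A$, and for some of these curves they also give $N_4(A;X) \gg X^{1/6}$ under the Parity Conjecture \cite[Theorems 5.5 and 5.6]{RS}. We know of no larger unconditional exponent for $N_3(A;X)$ in the literature, for any $A$. Under the Parity Conjecture, the exponent $1/3$ is available for some curves \cite[Theorem 5.4]{RS}.

In order to go beyond these results, Rubin and Silverberg \cite[Problem 6.1]{RS} asked for a curve $C_\varphi$ whose Jacobian is isogenous over $\Q$ to $A^r \times B$, where $A$ is an elliptic curve and $B$ is an abelian variety, either with $r \geq 4$, or with $r = 3$ and $\dim B \leq 1$. Kuwata \cite{K} later found a hyperelliptic curve of genus $3$ whose Jacobian is isogenous to the cube of an elliptic curve over the field $\Q(\sqrt{-3})$.

This article is concerned only with the case $r = 3$ of this problem. We solve it over $\Q$, both with $\dim B = 0$ and with $\dim B = 1$. We introduce the polynomials
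\begin{align*}
g(t) & = (t^2+3)(3t^2+5)(t^2+t+4)(t^2-t+4), \\
h(t) & = -7(t^2-5)(t^2+16)(3t^2+13)(t^2+7t+16)(t^2-7t+16).
\end{align*}
Each is a product of pairwise non-proportional irreducible quadratics, so $C_g$ has genus $3$ and $C_h$ has genus $4$.

\begin{theorem}
\label{Theorem Jacobian}
We have
\begin{equation*}
\rank E_g(\Q(t)) = 3, \qquad \rank E_h(\Q(t)) \geq 3.
\end{equation*}
The Jacobian of $C_g$ is isogenous over $\Q$ to $E^3$, and the Jacobian of $C_h$ is isogenous over $\Q$ to the product of $E^3$ and an elliptic curve.
\end{theorem}

The first of these two curves yields the following improvement on \eqref{previous}.

\begin{theorem}
\label{Theorem Three}
For all sufficiently large $X$, we have
\begin{equation*}
N_3(E;X) \gg X^{1/4}.
\end{equation*}
\end{theorem}

By \eqref{rank and genus}, rank $3$ requires genus at least $3$. Hence $1/4$ is the largest exponent that \eqref{specialization bound} can provide for $r = 3$, whatever the elliptic curve.

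We shall see that all the specializations of $E_g$ have root number $-1$, so parity gives nothing more in this family. On the other hand, the polynomial $h$ changes sign, and this leads to our last theorem.

\begin{theorem}
\label{Theorem Even}
For all sufficiently large $X$, we have
\begin{equation*}
\# \{ d \in \Z \text{ squarefree}, \ |d| \leq X, \ \rank E_d(\Q) \geq 3, \ \omega(E_d) = 1 \} \gg X^{1/5}.
\end{equation*}
\end{theorem}

T.~and V.~Dokchitser \cite[Theorem 1.4]{DD} have proved that, for any elliptic curve over $\Q$ and any prime $p$, the corank of the $p^\infty$-Selmer group is even if and only if the root number is $1$. Since this corank is at least the rank, Theorem \ref{Theorem Even} has the following immediate consequence.

\begin{corollary}
There are $\gg X^{1/5}$ squarefree integers $d$ with $|d| \leq X$ such that the $p^\infty$-Selmer group of $E_d$ has corank at least $4$ for every prime $p$. If the twists of $E$ satisfy the Parity Conjecture, then
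\begin{equation*}
N_4(E;X) \gg X^{1/5}.
\end{equation*}
\end{corollary}

The proof of Theorem \ref{Theorem Jacobian} starts with a twist of rank $2$ by a sextic polynomial. It is obtained by gluing $E$ to the isogenous curve $y^2 = x(x-9)(x-25)$ along their $2$-torsion, as in the work of Howe, Lepr\'{e}vost and Poonen \cite{HLP}. We then gain a third point by a quadratic base change, which is the method of Mestre and of Rubin and Silverberg (see \cite[Section 2]{RS}). Such a base change normally doubles the number of branch points from $6$ to $12$. What is new is a sextic for which the base change can be ramified at two of its roots, or at one of them, so that only $8$ or $10$ branch points remain.

Given Theorem \ref{Theorem Jacobian}, Theorem \ref{Theorem Three} and the conditional bound for $N_4(E;X)$ also follow from \cite[Theorem 5.1 and Corollary 5.2]{RS}. We give a direct argument which treats Theorems \ref{Theorem Three} and \ref{Theorem Even} together. It uses an easy case of the squarefree sieve of Gouv\^{e}a and Mazur \cite{GM} and Greaves \cite{G}. It also uses a second moment estimate, which we deduce from a theorem of Heath-Brown \cite{HB} as Le Boudec \cite[Lemma 2]{LB} does for quartic forms.

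Our construction rests on numerical coincidences which are special to the isogeny class of $E$. We do not know how rare they are, and we close this introduction with the following question.

\begin{question}
Are there infinitely many $j$-invariants of elliptic curves $A$ over $\Q$ such that $\rank A_\varphi(\Q(t)) \geq 3$ for some nonconstant squarefree $\varphi \in \Q[t]$ of degree at most $10$?
\end{question}

\section{Preliminaries}

We gather here four lemmas. The first contains the identities behind Theorem \ref{Theorem Jacobian}, and the other three are needed for Theorems \ref{Theorem Three} and \ref{Theorem Even}.

Let $s$ be an indeterminate. We set
\begin{equation*}
D = -2(s^2-1)(s^2-25)(5s^2+3),
\end{equation*}
and
\begin{equation*}
k_1 = k_2 = 1, \qquad k_3 = \frac{5-s}{s-1}, \qquad k_4 = \frac{9s+19}{1-s}.
\end{equation*}
We also define the following elements of $\Q(s)$:
\begin{align*}
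x_1 & = - \frac{5s^2+3}{8}, &
y_1 & = \frac{5}{32}, \\
x_2 & = - \frac{(s^2-25)(5s^2+3)}{32 s^2 (s^2-1)}, &
y_2 & = \frac{3(3s^2+5)(13s^2-5)}{256 s^3 (s^2-1)^2}, \\
x_3 & = \frac{(3s-1)^2}{(s+1)(s+5)}, &
y_3 & = \frac{(3s-1)(5s+9)}{(s-5)(s+1)^2(s+5)^2}, \\
x_4 & = - \frac{32(s+3)^2}{5s^2+3}, &
y_4 & = \frac{48(s+3)}{(5s^2+3)^2}.
\end{align*}

\begin{lemma}
\label{Lemma Points}
For $i \in \{1,2,3,4\}$, we have
\begin{equation*}
f(x_i) = k_i D y_i^2.
\end{equation*}
\end{lemma}

\begin{proof}
Expanding the numerators, we find that
\begin{align*}
x_1 + 1 & = - \frac{5(s^2-1)}{8}, &
x_1 + 16 & = - \frac{5(s^2-25)}{8}, \\
x_2 + 1 & = \frac{3(3s^2+5)^2}{32 s^2 (s^2-1)}, &
x_2 + 16 & = \frac{3(13s^2-5)^2}{32 s^2 (s^2-1)}, \\
x_3 + 1 & = \frac{2(5s^2+3)}{(s+1)(s+5)}, &
x_3 + 16 & = \frac{(5s+9)^2}{(s+1)(s+5)}, \\
x_4 + 1 & = - \frac{3(s+5)(9s+19)}{5s^2+3}, &
x_4 + 16 & = \frac{48(s+1)(s-5)}{5s^2+3}.
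\end{align*}
Multiplying together $x_i$, $x_i+1$ and $x_i+16$, we get
\begin{align*}
f(x_1) & = - \frac{25(s^2-1)(s^2-25)(5s^2+3)}{2^9}, \\
f(x_2) & = - \frac{9(s^2-25)(5s^2+3)(3s^2+5)^2(13s^2-5)^2}{2^{15} s^6 (s^2-1)^3}, \\
f(x_3) & = \frac{2(5s^2+3)(3s-1)^2(5s+9)^2}{(s+1)^3(s+5)^3}, \\
f(x_4) & = \frac{2 \cdot 48^2 (s+3)^2 (s+1)(s^2-25)(9s+19)}{(5s^2+3)^3}.
\end{align*}
The first two expressions are $D y_1^2$ and $D y_2^2$. For the last two, it suffices to observe that
\begin{align*}
k_3 D & = 2(s-5)^2(s+1)(s+5)(5s^2+3), \\
k_4 D & = 2(s+1)(s^2-25)(9s+19)(5s^2+3).
\end{align*}
This proves the lemma.
\end{proof}

Next, we compute the root numbers of the twists of $E$. For a squarefree integer $d$ and for $p \in \{3,5\}$, we set $\epsilon_p(d) = 1$ if $p \mid d$. If $p \nmid d$, we set respectively
\begin{equation*}
\epsilon_3(d) = \left( \frac{d}{3} \right), \qquad \epsilon_5(d) = - \left( \frac{d}{5} \right).
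\end{equation*}

\begin{lemma}
\label{Lemma Sign}
For any squarefree integer $d$, we have
\begin{equation*}
\omega(E_d) = - \sgn(d) \epsilon_3(d) \epsilon_5(d).
\end{equation*}
\end{lemma}

\begin{proof}
Replacing $(x,y)$ by $(4x, 8y+4x)$ turns the equation of $E$ into
\begin{equation*}
y^2 + xy = x^3 + 4x^2 + x,
\end{equation*}
which has discriminant $225$. Thus $E$ has good reduction away from $3$ and $5$. Modulo each of these two primes we have $f(x) \equiv x(x+1)^2$, so the reduction has a node whose tangents have slopes $\pm \sqrt{-1}$. It is therefore non-split multiplicative at $3$ and split multiplicative at $5$.

Let $\chi_p$ be the character of $\Q_p^\times$ attached to $\Q_p(\sqrt{d})/\Q_p$. We use the standard formulas for the local root numbers $\omega_p(E_d)$ (see \cite[Propositions 2 and 3]{R}). The factor at infinity is $-1$. If $p \nmid 15$, or if $p \mid \gcd(15,d)$, then $\omega_p(E_d) = \chi_p(-1)$. If $p \mid 15$ and $p \nmid d$, then $E_d$ has multiplicative reduction at $p$, and $\omega_p(E_d) = -1$ exactly when this reduction is split. In this last case, we have $\omega_p(E_d) = \epsilon_p(d)$ and $\chi_p(-1) = 1$. The lemma follows, since $\prod_p \chi_p(-1) = \sgn(d)$.
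\end{proof}

We now introduce the binary forms $G(u,v) = v^8 g(u/v)$ and $H(u,v) = v^{10} h(u/v)$, that is
\begin{align*}
G(u,v) & = (u^2+3v^2)(3u^2+5v^2)(u^2+uv+4v^2)(u^2-uv+4v^2), \\
H(u,v) & = -7(u^2-5v^2)(u^2+16v^2)(3u^2+13v^2) \\
& \qquad \times (u^2+7uv+16v^2)(u^2-7uv+16v^2).
\end{align*}

Although we will not use this fact, let us check that every specialization of $E_g$ has root number $-1$. Let $u$ and $v$ be coprime, and let $d$ be the squarefree part of $G(u,v)$, which is positive. The four factors of $G$ have discriminants $-12$, $-60$, $-15$ and $-15$. Modulo $3$, they are proportional to $u^2$, $v^2$, $(u-v)^2$ and $(u+v)^2$. Hence $G(u,v)$ has $3$-adic valuation $1$, and $\epsilon_3(d) = 1$. In the same way, $G(u,v)$ has $5$-adic valuation $1$ if $u \equiv 0, \pm 2v \pmod{5}$. In the remaining cases it is $3$ times a nonzero square modulo $5$. We thus always have $\epsilon_5(d) = 1$, and Lemma \ref{Lemma Sign} gives $\omega(E_d) = -1$.

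For the rest of this section, $\Phi$ denotes either $G$ or $H$, and $n \in \{8, 10\}$ is its degree. For $Z \geq 1$, we define
\begin{equation*}
\mathcal{A}(Z) = \left\{ (u,v) \in \Z^2,
\begin{array}{l}
Z/2 \leq u \leq Z, \ 1 \leq v \leq Z/5 \\
(u,v) \equiv (3,70) \pmod{210}
\end{array}
\right\},
\end{equation*}
and, for $d \in \Z$,
\begin{equation*}
r_\Phi(d;Z) = \# \{ (u,v) \in \mathcal{A}(Z), \ \Phi(u,v) = d \}.
\end{equation*}
We need to estimate the two sums
\begin{equation*}
\mathcal{S}_\Phi(Z) = \sum_{d \text{ squarefree}} r_\Phi(d;Z), \qquad
\mathcal{R}_\Phi(Z) = \sum_{d \in \Z} r_\Phi(d;Z)^2.
\end{equation*}
Since all the irreducible factors of $\Phi$ are quadratic, the squarefree sieve is elementary.

\begin{lemma}
\label{Lemma S}
For all sufficiently large $Z$, we have
\begin{equation*}
\mathcal{S}_\Phi(Z) \gg Z^2.
\end{equation*}
\end{lemma}

\begin{proof}
Let $(u,v) \in \mathcal{A}(Z)$. We have $70 \mid v$ and $\gcd(u,70) = 1$, so the integers $G(u,v)$ and $H(u,v)/7$ are coprime to $70$. We also have $3 \mid u$ and $3 \nmid v$, so $9 \nmid G(u,v)$ and $3 \nmid H(u,v)$. Therefore, $p^2 \nmid \Phi(u,v)$ for all primes $p \leq 7$.

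For a prime $p \geq 11$, let $\rho(p)$ be the number of solutions of $\Phi(u,v) \equiv 0$ in $(\Z/p^2\Z)^2$. Since $G(1,0) = 3$ and $H(1,0) = -21$, we have $\rho(p) < p^4$.

Fix $p_0 \geq 11$ larger than all the primes dividing the leading coefficients, the discriminants and the pairwise resultants of the quadratic factors of $\Phi$. Let $p > p_0$. If $p$ divides the values at $(u,v)$ of two of these factors, then it divides both $u$ and $v$. Hence, if $p^2 \mid \Phi(u,v)$, there is always a quadratic factor $q$ of $\Phi$ such that $p^2 \mid q(u,v)$.

For a given $q$, the solutions of $p^2 \mid q(u,v)$ form the union of at most three lattices of index $p^2$. These are $p\Z^2$ and the lattices defined by $u \equiv \theta v \pmod{p^2}$, where $q(\theta,1) \equiv 0 \pmod{p^2}$. In particular $\rho(p) \leq 15 p^2$, and so
\begin{equation*}
\sigma = \prod_{p \geq 11} \left( 1 - \frac{\rho(p)}{p^4} \right) > 0.
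\end{equation*}
As $q$ is irreducible over $\Q$, its value at a nonzero vector of one of these lattices is a nonzero multiple of $p^2$. Such a vector therefore has length $\gg p$. It follows that the lattice meets $\mathcal{A}(Z)$ only if $p \ll Z$, and that it then contains $\ll Z^2/p^2$ points of $\mathcal{A}(Z)$.

Let $W \geq p_0$. We sieve by the primes $11 \leq p \leq W$ using the Chinese Remainder Theorem, and we apply the previous bound to the primes $p > W$. This gives
\begin{equation*}
\mathcal{S}_\Phi(Z) \geq \frac{\sigma Z^2}{10 \cdot 210^2} + O_W(Z) + O \left( \frac{Z^2}{W} \right),
\end{equation*}
where the last implied constant is absolute. Choosing for $W$ a large enough constant proves the lemma.
\end{proof}

Our last lemma relies on the following result of Heath-Brown \cite[Theorem 10]{HB}. If $V \subset \mathbb{P}^3$ is a smooth surface of degree $n$ over $\Q$ and if $\varepsilon > 0$, then the number of rational points of $V$ of naive height at most $T$ which lie on no line contained in $V$ is
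\begin{equation}
\label{Heath-Brown}
O_{n,\varepsilon} \left( T^{4/3 + 16/(9n) + \varepsilon} \right).
\end{equation}

\begin{lemma}
\label{Lemma R}
For $Z \geq 1$, we have
\begin{equation*}
\mathcal{R}_\Phi(Z) \ll Z^2.
\end{equation*}
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 2]{LB}. Let $V \subset \mathbb{P}^3$ be the surface with equation
\begin{equation*}
\Phi(u,v) = \Phi(u',v').
\end{equation*}
The form $\Phi$ has no repeated factor, so its two partial derivatives vanish simultaneously only at the origin. Hence $V$ is smooth. As its degree is at least $3$, it contains only finitely many lines, and each of them has $O(T^2)$ rational points of height at most $T$. Since $n \geq 8$, the exponent in \eqref{Heath-Brown} is less than $2$ for small $\varepsilon$. Altogether, $V$ has $O(T^2)$ rational points of height at most $T$, for $T \geq 1$.

The sum $\mathcal{R}_\Phi(Z)$ counts solutions $(u,v,u',v')$ of the equation of $V$ in positive integers not exceeding $Z$. A solution whose coordinates have greatest common divisor $m$ is determined by $m$ and by a rational point of $V$ of height at most $Z/m$. We conclude that
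\begin{equation*}
\mathcal{R}_\Phi(Z) \ll \sum_{m \leq Z} \frac{Z^2}{m^2} \ll Z^2,
\end{equation*}
as claimed.
\end{proof}

\section{Proofs of Theorems \ref{Theorem Jacobian}, \ref{Theorem Three} and \ref{Theorem Even}}

We begin with Theorem \ref{Theorem Jacobian}. By Lemma \ref{Lemma Points}, the points
\begin{equation*}
P_1 = (x_1, y_1), \qquad P_2 = (x_2, y_2)
\end{equation*}
belong to $E_D(\Q(s))$. The map $(x,y) \mapsto (x, y\sqrt{D})$ is an isomorphism from $E_D$ to $E$ over $\Q(s,\sqrt{D})$, so the abscissa of a nonzero torsion point of $E_D$ is an algebraic number. Therefore, any point of $E_D$ with nonconstant abscissa has infinite order. This applies to $P_1$ and $P_2$.

The automorphism $s \mapsto -s$ of $\Q(s)$ fixes $D$, and so it acts on the group $E_D(\Q(s))$. It fixes $P_1$ and sends $P_2$ to $-P_2$. A relation $a_1 P_1 + a_2 P_2 = 0$ with $a_1, a_2 \in \Z$ thus implies $2a_1 P_1 = 2a_2 P_2 = 0$, whence $a_1 = a_2 = 0$. This shows that $P_1$ and $P_2$ are independent.

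Now let $i \in \{3,4\}$ and let $t$ be a square root of $k_i$. Since $k_i$ is a rational function of degree $1$, we have $\Q(s) = \Q(t^2)$, and $\Q(t)$ is a quadratic extension of $\Q(s)$. By Lemma \ref{Lemma Points}, the point
\begin{equation*}
P_i = (x_i, t y_i)
\end{equation*}
belongs to $E_D(\Q(t))$, and it has infinite order since $x_i$ is nonconstant. The automorphism $t \mapsto -t$ fixes $P_1$ and $P_2$ and sends $P_i$ to $-P_i$. Hence the coefficient of $P_i$ vanishes in any relation between these three points, and we obtain
\begin{equation}
\label{rank three}
\rank E_D(\Q(t)) \geq 3.
\end{equation}

It remains to express $D$ in terms of $t$. For $i = 3$, we have $s = (t^2+5)/(t^2+1)$, so that
\begin{align*}
s - 1 & = \frac{4}{t^2+1}, & s + 1 & = \frac{2(t^2+3)}{t^2+1}, \\
s - 5 & = - \frac{4t^2}{t^2+1}, & s + 5 & = \frac{2(3t^2+5)}{t^2+1},
\end{align*}
and
\begin{equation*}
5s^2 + 3 = \frac{8(t^4+7t^2+16)}{(t^2+1)^2} = \frac{8(t^2+t+4)(t^2-t+4)}{(t^2+1)^2}.
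\end{equation*}
This gives
\begin{equation}
\label{D and g}
D = g(t) \left( \frac{32 t}{(t^2+1)^3} \right)^2.
\end{equation}
For $i = 4$, we have $s = (t^2-19)/(t^2+9)$, so that
\begin{align*}
s - 1 & = - \frac{28}{t^2+9}, & s + 1 & = \frac{2(t^2-5)}{t^2+9}, \\
s - 5 & = - \frac{4(t^2+16)}{t^2+9}, & s + 5 & = \frac{2(3t^2+13)}{t^2+9},
\end{align*}
and
\begin{equation*}
5s^2 + 3 = \frac{8(t^4-17t^2+256)}{(t^2+9)^2} = \frac{8(t^2+7t+16)(t^2-7t+16)}{(t^2+9)^2}.
\end{equation*}
This gives
\begin{equation}
\label{D and h}
D = h(t) \left( \frac{32}{(t^2+9)^3} \right)^2.
\end{equation}

By \eqref{D and g} and \eqref{D and h}, the curve $E_D$ is isomorphic over $\Q(t)$ to $E_g$ in the first case, and to $E_h$ in the second. By \eqref{rank three}, both twists have rank at least $3$. Since $C_g$ has genus $3$, the inequality in \eqref{rank and genus} shows that $E_g$ has rank exactly $3$.

Let $\varphi \in \{g,h\}$. By \eqref{rank and genus}, there are three $\Z$-linearly independent homomorphisms $\Jac C_\varphi \to E$ defined over $\Q$. The resulting map $\Jac C_\varphi \to E^3$ is surjective. Indeed, its image would otherwise be killed by a nonzero homomorphism $E^3 \to E$ defined over $\Q$. As $\End_{\Q}(E) = \Z$, this would be a linear relation between the three homomorphisms. By Poincar\'{e}'s reducibility theorem, $\Jac C_\varphi$ is isogenous over $\Q$ to $E^3 \times B$, where $B$ has dimension $0$ if $\varphi = g$ and dimension $1$ if $\varphi = h$. Theorem \ref{Theorem Jacobian} is proved.

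We turn to Theorems \ref{Theorem Three} and \ref{Theorem Even}. Let $(\varphi, \Phi, n)$ be either $(g, G, 8)$ or $(h, H, 10)$, and set
\begin{equation*}
\mathcal{D}_\Phi(Z) = \{ d \in \Z \text{ squarefree}, \ r_\Phi(d;Z) \geq 1 \}.
\end{equation*}
For large $Z$, the Cauchy--Schwarz inequality and Lemmas \ref{Lemma S} and \ref{Lemma R} yield
\begin{equation}
\label{distinct values}
\# \mathcal{D}_\Phi(Z) \geq \frac{\mathcal{S}_\Phi(Z)^2}{\mathcal{R}_\Phi(Z)} \gg Z^2.
\end{equation}

The curve $E_\varphi$ has bad reduction at the roots of $\varphi$, so it is not isomorphic over $\overline{\Q}(t)$ to a constant curve. Silverman's theorem \cite[Theorem C]{S} then states that the specialization map
\begin{equation*}
E_\varphi(\Q(t)) \to E_{\varphi(\tau)}(\Q)
\end{equation*}
is injective for all but finitely many $\tau \in \Q$. If $d = \Phi(u,v)$ with $v \neq 0$, then $E_d$ is isomorphic over $\Q$ to $E_{\varphi(u/v)}$, because $n$ is even. Moreover, each exceptional $\tau$ accounts for at most one squarefree integer $d$. By Theorem \ref{Theorem Jacobian}, we therefore have $\rank E_d(\Q) \geq 3$ for all $d \in \mathcal{D}_\Phi(Z)$, with a number of exceptions which is bounded independently of $Z$.

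Every $d \in \mathcal{D}_\Phi(Z)$ satisfies $|d| \ll Z^n$. We choose $Z = c X^{1/n}$, where the absolute constant $c > 0$ is small enough to ensure that $|d| \leq X$. We deduce from \eqref{distinct values} that, for large $X$,
\begin{equation}
\label{final count}
\# \{ d \in \mathcal{D}_\Phi(Z), \ |d| \leq X, \ \rank E_d(\Q) \geq 3 \} \gg X^{2/n}.
\end{equation}
Taking $\Phi = G$ gives Theorem \ref{Theorem Three}.

Finally, let $d = H(u,v)$ be squarefree, with $(u,v) \in \mathcal{A}(Z)$. We have
\begin{equation*}
u^2 \geq \frac{Z^2}{4} > \frac{Z^2}{5} \geq 5v^2,
\end{equation*}
and the other four quadratic factors of $H$ are positive definite, so $d < 0$. Since $3 \mid u$ and $3 \nmid v$, we have $d \equiv - v^{10} \equiv -1 \pmod{3}$, and so $\epsilon_3(d) = -1$. Since $5 \mid v$ and $5 \nmid u$, we have $d \equiv - u^{10} \pmod{5}$, which is a nonzero square, and so $\epsilon_5(d) = -1$. Lemma \ref{Lemma Sign} now shows that $\omega(E_d) = 1$ for every $d \in \mathcal{D}_H(Z)$. Taking $\Phi = H$ in \eqref{final count} thus gives Theorem \ref{Theorem Even}.

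\end{document}
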